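\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Comment on ``Support for the Thermal Origin of the Pioneer Anomaly''}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Turyshev {\it et al.}~\cite{T12} appear to have overestimated the largest
error in their calculation of the thermal recoil of Pioneer 10.
Katz~\cite{K99} attributed much of the anomalous acceleration~\cite{A98} to
waste heat from the radioisotope generators (RTG) scattered by the antenna.
For isotropic point sources he found
$\langle\cos\theta\rangle=0.018$--$0.022$, with $\theta$ the angle of the
escaping radiation from the anti-solar direction. Electrical heat also
contributes~\cite{K99,M99,S03}, and the finite element model of \cite{T12}
gives $\langle\cos\theta\rangle=0.0104$ for the RTG heat. The error of that
model is 26.3\% of the anomaly $a_P=8.74\times10^{-10}$ m/s$^2$. One effect
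contributes 25\%: sunlight may have changed the emissivity of the exposed
quarter of the RTG coating by up to 5\%. All others together contribute
8.1\%. Other models~\cite{RL11,F12,MT14} quote smaller errors but report no
separate variation of the sunlit coating. I derive an exact formula for this
recoil that includes conduction and all orders of reflection and re-emission,
and evaluate it for an idealized six-finned RTG. Under the same hypothesis
about the coating, the 25\% becomes 19\%. I also give a sharp bound on the
drift of $\langle\cos\theta\rangle$ caused by frequency-dependent scattering,
which grey models omit.

For a mass of 241 kg, $a_P$ is the recoil of a 63 W beam, and 25\% of it is
15.8 W. The RTG waste heat $Q$ was 2205 W at 40 AU in 1987, and 2120 W in
1993, the middle of the data that define $a_P$~\cite{T12,A02}. If the
emissivity of the sunlit surfaces is multiplied by $1+\delta$ at fixed $Q$,
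then to first order
\begin{equation}
\Delta\langle\cos\theta\rangle=-S\delta ,
\end{equation}
which defines the sensitivity $S$. The allowance of \cite{T12} amounts to
$S=0.149$. Anderson {\it et al.}~\cite{A02}, following a suggestion of
Slusher, had estimated $S=0.31$, and Scheffer~\cite{S03} applied this to
ultraviolet damage. I find $S\le0.122$ for any conductivities under which the
fins cool outward, and $S\le0.112$ for uniform fins at the flight temperature.

Consider first a body of any shape, described by a thermal network. Its
surface consists of grey, diffuse elements $i$ with area $A_i$, emissivity
$\epsilon_i$ and reflectivity $\rho_i=1-\epsilon_i$. The matrix $K$ of view
factors is symmetric under the product $(u,v)=\sum A_iu_iv_i$. Each element
belongs to a node $\alpha$ with temperature $T_\alpha$ and heat input
$Q_\alpha$. Conduction removes the power
$({\cal C}U)_\alpha=\sum_\beta C_{\alpha\beta}(U_\alpha-U_\beta)$, where
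$C_{\alpha\beta}=C_{\beta\alpha}\ge0$ and $U=T$, or $U=\int k\,dT$ for a
material of variable conductivity $k$. Let $E=\sigma T^4$, let $J$ be the flux
leaving the surface, and put $h=E-KJ$. The net flux $q$ and the steady state
satisfy
\begin{equation}
J=E-\rho h,\qquad q=\epsilon h=(1-K)J,\qquad
\sum_{i\in\alpha}A_iq_i+({\cal C}U)_\alpha=Q_\alpha .
\label{net}
\end{equation}
Let $m_i$ be the mean sunward direction cosine of the radiation leaving $i$,
with intercepted rays counted as zero. The equivalent sunward beam power is
$X=(m,J)$.

Compare this state with a second (primed) steady state having different
emissivities and heat inputs. Put $w_\alpha=\Delta E_\alpha/\Delta U_\alpha>0$,
read as a derivative if $\Delta U_\alpha=0$. Define $\tau$ on the nodes (and so
on their elements) and $\psi$ on the elements by
\begin{equation}
m=\epsilon\psi+(1-K)(\tau+\rho\psi),\qquad
({\cal C}\tau)_\alpha=w_\alpha\sum_{i\in\alpha}A_i\epsilon_i\psi_i .
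\label{adj}
\end{equation}
With $g=\tau+\psi$ the first equation reads $g=m+K(\epsilon\tau+\rho g)$. The
second makes $\tau_\alpha$ a weighted mean of $\tau$ on neighboring nodes and of
$g$ on its own elements. These are the equations of a random walk that ends on
escape to space, so they have a unique solution if heat can escape from every
node. Here $g$ is the mean final direction cosine of energy launched from a
surface, and $\tau$ is that of heat deposited in the solid. I find, for changes
of any size,
\begin{equation}
\Delta X=\sum_\alpha\tau_\alpha\,\Delta Q_\alpha
+\sum_iA_i\,h'_i\,\psi_i\,\Delta\epsilon_i .
\label{main}
\end{equation}
To prove this, note from (\ref{net}) that
$\Delta J=\Delta E-\rho\Delta h+h'\Delta\epsilon$ and
$\Delta q=\epsilon\Delta h+h'\Delta\epsilon$. Hence
$\epsilon\Delta J+\rho\Delta q=\epsilon\Delta E+h'\Delta\epsilon$. By
(\ref{adj}) and the symmetry of $K$,
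\[
\Delta X=(\epsilon\psi,\Delta J)+(\tau+\rho\psi,\Delta q)
=(\psi,h'\Delta\epsilon)+(\epsilon\psi,\Delta E)+(\tau,\Delta q).
\]
The last two terms are $\Delta U\cdot{\cal C}\tau$ and
$\tau\cdot(\Delta Q-{\cal C}\Delta U)$. Since ${\cal C}$ is symmetric,
(\ref{main}) follows. To first order $h'$ and $w$ may be evaluated in the
undamaged state. The method is that of the importance function of transport
theory~\cite{L65}, and $\tau$ is the incremental form of the efficiency
factors of Toth and Turyshev~\cite{TT09}. Radiation forces have also been
differentiated computationally for spacecraft design~\cite{C26}.

Each Pioneer boom carries two RTG end to end, with their axis perpendicular to
the Sun. The housing radius is 8.4 cm, the pair is about 60 cm
long~\cite{S03}, and $\epsilon=0.82$~\cite{RL11,MT14}. There are six radial
fins, two of them broadside to the Sun~\cite{A02}. I have not seen the
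drawings, and adopt thin rectangular fins with the commonly quoted span of
50.8 cm. In units of 4.23 cm they run from $r=2$ to $r=6$, and the length is
$L=14$. I replace the housing by the hexagonal prism through the fin roots. I
neglect the insulated end caps~\cite{T99}, so that all the heat leaves through
the six grooves between the fins.

Number the housing face in a groove 0, and the strip $i+1<r<i+2$ of a fin face
$i=1,\dots,4$. The surface then consists of twelve copies of a half groove with
five zones of unit width. Let $\hat{\bf r}$ point outward along the fin and
$\hat{\bf n}$ along its normal. The bisector of the groove is
$\hat{\bf b}=(\sqrt3\,\hat{\bf r}+\hat{\bf n})/2$, and
$\hat{\bf p}=(\sqrt3\,\hat{\bf n}-\hat{\bf r})/2$ points across it. Because
$m$, $\tau$ and $\psi$ are linear in the direction of the Sun, they are
components of vectors that are the same in all twelve copies. The Sun shines
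along the bisector into one whole groove, and along the normal onto zones 2--4
of the two broadside fins. This is $4/15$ of the area, close to the 25\% quoted
in \cite{T12}. Equation (\ref{main}) gives
\begin{equation}
S=\frac{\sum h_if_i}{6\sum h_i},\qquad
f_i=\begin{cases}\psi_{b,i}&i=0,1,\\
\psi_{b,i}+\psi_{n,i}&i=2,3,4.\end{cases}
\label{S}
\end{equation}

For $L=\infty$ the view factors follow from Hottel's crossed
strings~\cite{HS67}. Points at radii $x$ and $y$ on adjacent fins are separated
by $d_{x,y}=(x^2-xy+y^2)^{1/2}$. For $i,j\ge1$,
\begin{align*}
2K^\infty_{ij}&=d_{i+1,j+2}+d_{i+2,j+1}-d_{i+1,j+1}-d_{i+2,j+2},\\
2K^\infty_{i0}&=2K^\infty_{0i}=1+d_{i+1,2}-d_{i+2,2}.
\end{align*}
A point on a fin sees space up to the angle $\beta$ from $\hat{\bf r}$, where
$\cot\beta=(3-r)/\sqrt{27}$. Its view factor to space is $s=(1-\cos\beta)/2$,
and Lambert's law gives
\[
(m_r,m_n)=\frac{2}{3\pi}\left(\sin^2\beta,\ \beta-\sin\beta\cos\beta\right)
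=\frac{2}{3\pi}\frac{d}{dr}\left(\sqrt{27}\,\beta,\ (r-3)\beta\right).
\]
The last form gives the zone averages. A black isothermal groove radiates as
its aperture does, so $\sum m_{b,i}=2$, which fixes the housing value.

For finite $L$, a ray at angle $\phi$ to the cross section, with projected path
$\ell$, is intercepted with probability $\max(0,1-\ell|\tan\phi|/L)$. The mean
of this with the energy weight $\cos^2\phi$ is $(2/\pi)\arctan(L/\ell)$, which
multiplies $K^\infty$. Its mean with the momentum weight $\cos^3\phi$ is
$1-\ell/2L+O(\ell^4/L^4)$, which adds
$(4/3\pi L)\sum_jK^\infty_{ij}({\bf x}_j-{\bf x}_i)$ to ${\bf m}_i$. I evaluate
these corrections at the centers ${\bf x}_i$ of the strips and of the housing
face, and obtain
\[
K=\begin{pmatrix}
0&.166&.082&.045&.028\\
.166&.129&.092&.058&.038\\
.082&.092&.089&.070&.051\\
.045&.058&.070&.066&.055\\
.028&.038&.051&.055&.052\end{pmatrix},\quad
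m_b=\begin{pmatrix}.518\\.336\\.368\\.386\\.392\end{pmatrix},\quad
m_p=\begin{pmatrix}0\\.190\\.264\\.334\\.396\end{pmatrix}.
\]

By mirror symmetry the vector $\tau$ is $t_0\hat{\bf b}$ on the housing face
and $t_i\hat{\bf r}$ on a fin. On the opposite wall of the groove $b$
components are unchanged and $p$ components are reversed. For the latter $K$ is
therefore replaced by $-\tilde K$, where $\tilde K$ is its $4\times4$ fin
block. Define $B=\epsilon K(1-\rho K)^{-1}$ and
$\tilde B=\epsilon\tilde K(1+\rho\tilde K)^{-1}$:
\[
B=\begin{pmatrix}
.006&.142&.071&.040&.025\\
.142&.115&.081&.052&.034\\
.071&.081&.078&.061&.044\\
.040&.052&.061&.057&.047\\
.025&.034&.044&.047&.044\end{pmatrix},\quad
\tilde B=\begin{pmatrix}
.102&.071&.045&.029\\
.071&.070&.055&.039\\
.045&.055&.052&.043\\
.029&.039&.043&.041\end{pmatrix}.
\]
The radiative parts of (\ref{net}) and (\ref{adj}) are then solved by
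\begin{equation}
h=(1-B)E,\qquad \psi_b=\psi_b^0-(1-B)\tau_b,\qquad
\psi_p=\psi_p^0-(1+\tilde B)\tau_p .
\label{sol}
\end{equation}
Here $\tau_{b,0}=t_0$, while on the fins $\tau_b=\sqrt3\,t/2$ and
$\tau_p=-t/2$. Also
\begin{align*}
\psi_b^0&=m_b+(\rho/\epsilon)Bm_b=(.540,\,.375,\,.397,\,.408,\,.409),\\
\psi_p^0&=m_p-(\rho/\epsilon)\tilde Bm_p=(0,\,.175,\,.249,\,.322,\,.385).
\end{align*}
At $t=0$ these give $f^0=(.540,\,.375,\,.811,\,.891,\,.948)$.

The conductances are not needed to bound $S$. Allow any values, respecting the
symmetry, along the fins, from each root to its two housing faces, between
adjacent faces, and from the faces to the central heat source. On the fins
(\ref{sol}) gives
\begin{equation}
\psi_{r,i}=\psi^0_{r,i}-t_i+\tfrac14\sum_{j\ge1}(3B-\tilde B)_{ij}t_j
+\tfrac{\sqrt3}{2}B_{i0}t_0,
\label{psir}
\end{equation}
with $\psi_r^0=(.237,\,.219,\,.193,\,.162)$. The matrix $(3B-\tilde B)/4$ has
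positive entries and row sums below 0.151. Insert (\ref{psir}) and
$\psi_{b,0}$ in the second of Eqs.~(\ref{adj}). Each $t_i$ is then a positive
constant plus a combination of the $t_j$ whose weights are nonnegative and sum
to less than one. Hence all $t_i\ge0$. If the largest $t_i$ on the fin exceeds
$t_0$, then ${\cal C}\tau$ has a nonnegative radial component there, so
$\psi_{r,i}\ge0$ and $0.849\,t_i\le0.237+0.123\,t_0$. In every case
\begin{equation}
t_0\ge0,\qquad 0\le t_i\le0.28+t_0 .
\label{box}
\end{equation}

If the temperature does not rise outward, $E$ is a nonnegative combination of
five steps, the $l$th of which equals 1 on zones $0,\dots,l$ and 0 beyond. For
given $t$ both sums in (\ref{S}) are linear in $E$. The denominator is positive
for each step, so it suffices to bound the ratio for each. Equation (\ref{sol})
gives
\[
\begin{array}{c|c|c|rrrrr|c}
l&\sum h_i&\sum h_if_i^0&
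\multicolumn{5}{c|}{\text{coefficients of }t_0,\dots,t_4\text{ in }\sum h_if_i}
&\text{bound}\\ \hline
0&0.716&0.366&-1.02&0.22&0.10&0.05&0.03&0.111\\
1&1.291&0.477&-0.77&-0.50&0.20&0.11&0.07&0.075\\
2&1.956&1.060&-0.61&-0.33&-0.49&0.25&0.16&0.100\\
3&2.698&1.765&-0.53&-0.22&-0.36&-0.49&0.27&0.114\\
4&3.504&2.567&-0.48&-0.15&-0.27&-0.39&-0.50&0.122
\end{array}
\]
In each row the positive coefficients sum to less than the magnitude of the
coefficient of $t_0$. The maximum over (\ref{box}) therefore has $t_0=0$, with
$t_i=0.28$ where the coefficient is positive and $t_i=0$ elsewhere. This gives
the last column, so that
\begin{equation}
S\le0.122
\label{bound}
\end{equation}
to the precision of the table, whatever the thickness, taper or conductivity of
the metal. The bound is attained in the limit of perfect conduction.

The real fins are not isothermal. For the housing at 40 AU I take $T_0=409$ K,
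the top of the temperature range displayed in \cite{T12}. A zone has area
0.0251 m$^2$ and each pair of RTG rejects 1102 W, so $\sum h_i=2.81$ in units
with $T_0=\sigma T_0^4=1$. For uniform fins of constant conductivity the
conduction equations in (\ref{net}) and (\ref{adj}) become
\[
T_{i-1}-T_i=\gamma_i\sum_{j\ge i}h_j,\qquad
t_i-t_{i-1}=\gamma_i\sum_{j\ge i}4T_j^3\psi_{r,j},
\]
where $2\gamma_1=\gamma_2=\gamma_3=\gamma_4=\gamma$ and the housing is for the
moment isothermal ($t_0=0$). The power is matched by $\gamma=0.0237$. This
corresponds to a product of conductivity and thickness of 0.48 W/K, reasonable
for a few millimeters of magnesium alloy. The solution, which may be checked by
substitution, is
\begin{align*}
T&=(1,\,.976,\,.940,\,.916,\,.904),\\
h&=(.765,\,.537,\,.502,\,.497,\,.514),\\
t&=(0,\,.024,\,.054,\,.070,\,.076).
\end{align*}
With this $h$,
\[
\sum h_if_i=1.952-0.58t_0-0.18t_1-0.19t_2-0.24t_3-0.30t_4=1.898 .
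\]
Imperfect conduction around the housing leaves $h$ unchanged and makes $t_0>0$.
That raises every $t_i$, because the weights found above are nonnegative, and
so lowers the sum. Thus
\begin{equation}
S\le0.112 .
\label{flight}
\end{equation}

For $|\delta|\le0.05$ the coating therefore shifts $\langle\cos\theta\rangle$ by
at most 0.0056, rather than 0.0075. The equivalent beam power is 11.9 W, or 19\%
of $a_P$, in place of 15.8 W. If the adopted temperature is distrusted,
(\ref{bound}) still limits it to 12.9 W. With the other errors of \cite{T12}
added in quadrature, (\ref{flight}) reduces the total from 26\% to 21\%, or
13 W. The efficiency factors fitted to the Doppler data in \cite{T12} exceed
those of the thermal model by the equivalent of 14 W in 1993. The thermal
explanation thus passes the tighter test at about one standard error, before
any Doppler error is counted.

Equation (\ref{main}) is exact for a grey, diffuse network, but (\ref{bound})
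and (\ref{flight}) are first-order results for an idealized RTG, not bounds
certified for the flight hardware. The black, isothermal, infinitely long case
shows how much the idealizations matter. There $h=s$, $\psi=m$, and five zones
give $S=0.115$. Within a zone the covariance of $s$ and $f$ is at most a quarter
of the product of their ranges. These products sum to 0.027, so infinitely fine
zones would change $S$ by less than 0.0004. A housing radius of 1 or 3, instead
of 2, gives 0.110 or 0.123. The entire finite-length correction is 3\%, and
that for reflection another 3\%. I have omitted the change in the heat scattered
by the antenna. It is at most of order 0.01 in $S$ and should oppose the direct
effect, because the antenna lies on the sunward side.

The pattern of damage matters more, and (\ref{main}) gives the result for any
pattern. The flight solution has $\psi_b=(.550,\,.365,\,.362,\,.359,\,.352)$ and
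$\psi_n=(.275,\,.350,\,.426,\,.493,\,.547)$. If damage is proportional to the
local dose of sunlight, the oblique fins count half and $S=0.09$. The twelve
copies see the Sun along $\pm\hat{\bf n}$, $\pm\hat{\bf b}$ and
$\pm(\hat{\bf b}-\hat{\bf n})$, twice each. The worst pattern of one sign
therefore gives $S=\sum h_i\max(\psi_{b,i},\psi_{n,i})/3\sum h_i=0.16$, but it
requires full damage to selected shaded surfaces. The reduced error thus rests,
as does the original estimate, on damage being confined to sunlit surfaces.

Equation (\ref{main}) applies equally to the generators of Ulysses, Cassini and
New Horizons. For an existing thermal model, one linear solution of (\ref{adj})
gives the sensitivity to every emissivity and heat source. For a uniformly
coated, convex, isothermal radiator, $K=0$ and $\tau=0$, so $S=2A_\perp/3A$,
where $A$ is its area and $A_\perp$ its cross section to sunlight. This is $1/3$
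for a broadside plate and 0.21 for a long cylinder. The value 0.31 of \cite{A02}
is thus nearly that of a plate, and is 2.7 times (\ref{flight}). Correcting it
lowers the largest entry in that paper's error budget from 0.85 to 0.31, and its
total from 1.33 to 1.07, in units of $10^{-10}$ m/s$^2$.

Katz~\cite{K99} also suggested that frequency-dependent surfaces might make
$\langle\cos\theta\rangle$ vary as the RTG cool, masking the decay of their
power. The constant efficiency factors of \cite{TT09,T12} do not allow for this,
but it can be bounded without knowing the spectral properties of the scatterer.
Let a grey element radiate at temperature $T$, and let $\mu(\omega)$ be the mean
final $\cos\theta$ of its radiation at frequency $\omega$. Suppose only that
$\mu$ is fixed in time and lies in an interval of width $\Delta\mu$. With
$x=\hbar\omega/k_BT$,
\[
\langle\cos\theta\rangle=\int\mu\,P\,d\ln\omega,\qquad
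P=\frac{15}{\pi^4}\,\frac{x^4}{e^x-1}.
\]
A change of $T$ translates $P$ along $\ln\omega$. Since $P$ has a single
maximum, 0.736 at $x=3.92$, the positive and negative parts of its derivative
each integrate to 0.736. Therefore
\begin{equation}
\left|\frac{d\langle\cos\theta\rangle}{d\ln T}\right|\le0.736\,\Delta\mu ,
\end{equation}
with equality if $\mu$ is a step at that maximum. The bounds for different
elements add in proportion to their powers.

The antenna intercepts at most 2\% of the heat~\cite{A02}, so its spectral
properties allow $\Delta\mu\le0.04$. In the nine years after 1987 the waste heat
fell by about 6\%, and $T$ by about a quarter of this. Even a 2\% fall in $T$
changes $\langle\cos\theta\rangle$ by less than $6\times10^{-4}$. This is
equivalent to 1.3 W, or 2\% of $a_P$, a third of the decline that Katz sought to
offset. A coating term whose damage was already complete follows the waste heat
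and changes by less than 1 W. Both are small compared with the 12 W by which the
exponential fit to the Doppler data~\cite{T12} declines over the same years.

\end{document}
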